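\documentclass[reqno,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mthree}{{\mathbb M}^{3\times3}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\id}{{\rm id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}

\begin{document}

\title[Equilibria of thin elastic plates]{Equilibria of thin elastic plates: the sharp range of convergence and an a priori energy estimate}
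\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stationary points of the elastic energy of a clamped plate of thickness $h$, with energy of order $h^\beta$, are known to converge to stationary points of the $\Gamma$-limit when $\beta\geq4$. We show that this statement is false for every $2\leq\beta<4$, the Kirchhoff scaling included. For $\beta\geq4$ we show that the bound of order $h^\beta$ is needed only for the energy stored at large strains, provided the total energy is below $c_0h^{8/3}$, and that the strains converge strongly. The energy density $W(F)$ is assumed to blow up as $\det F\to0$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an elastic plate with reference configuration $\Omega_h:=S\times(-\frac h2,\frac h2)$, where $S\subset\R^2$ and $h$ is small. Which two-dimensional theory describes it depends on the size $h^\beta$ of its elastic energy per unit thickness. Friesecke, James, and M\"uller \cite{FJM02,FJM06} derived the theories for $\beta\geq2$ as $\Gamma$-limits. They obtained Kirchhoff's bending theory on isometries for $\beta=2$, a bending theory on linearized isometries for $2<\beta<4$, the von K\'arm\'an theory for $\beta=4$, and the linear theory for $\beta>4$. These results describe minimizers. The subject of this paper is the behaviour of general \emph{stationary points}.

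\medskip

We first recall what is known. For strips and rods, equilibria converge to equilibria of the limit theory even in the bending regime $\beta=2$, by work of Mora, M\"uller, and Schultz \cite{MMS} and of Mora and M\"uller \cite{MM}. Davoli and Mora \cite{DM} treated rods for all $\beta>2$ under physical growth conditions. For plates, M\"uller and Pakzad \cite{MP} proved convergence for $\beta=4$ when $DW$ grows linearly. Mora and Scardia \cite{MS} proved it for all $\beta\geq4$ and for densities with $W(F)\to+\infty$ as $\det F\to0$, using the stationarity condition of Ball \cite{Ball}. There are extensions to shells \cite{Lew} and to incompressible plates \cite{LL}. The results on plates all take the energy bound $Ch^\beta$ as a hypothesis. The range $2\leq\beta<4$ is stated as an open problem in \cite{MS}, and to our knowledge it has remained open.

\medskip

We settle this problem in the negative. For every $2\leq\beta<4$ we construct stationary points with energy of order $h^\beta$ whose limits are not stationary for the $\Gamma$-limit (Theorem~\ref{thm:counter}). The plate is a polygon clamped along one side, and the material can be isotropic and polyconvex. Thus $\beta\geq4$ is exactly the part of the hierarchy $\beta\geq 2$ in which equilibria always converge to equilibria.

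The stationary points are minimizers among deformations that commute with a half-turn about an axis in the mid-plane. For $h>0$ they are stationary with respect to all variations, by the averaging argument behind Palais' principle of symmetric criticality \cite{Pal}. In the limit the symmetry forces a triangular part of the plate to stay flat, although bending it along an oblique line lowers the energy to first order. Averaging no longer helps, because the mean of such a bending and its mirror image does not preserve lengths to second order.

\medskip

We also improve the convergence theorem where it does hold. Theorem~\ref{thm:apriori} states that, below the level $c_0h^{8/3}$, the energy of a stationary point is controlled by the load and by the energy stored where the strain exceeds a fixed constant. Hence, for equilibria of small strain under von K\'arm\'an loads, the bound $c_0h^{8/3}$ implies the bound $Ch^4$. Theorem~\ref{thm:conv} gives the conclusion of \cite{MS} under this weaker hypothesis, adds strong convergence of the strains, and shows that an energy inequality survives in the limit for $8/3<\beta<4$.

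The proof imitates the classical energy estimate for the von K\'arm\'an equations, in which one tests with $(2u,v)$, where $u$ and $v$ are the in-plane and out-of-plane displacements. There are three obstacles in three dimensions. Ball's condition admits only test functions of the deformed position; we deal with this by a Lipschitz truncation, a tool used for equilibria in \cite{MMS,MM}. The test field must produce no transverse strain up to terms of fourth order in the rotation. Finally, for anisotropic materials stretching and bending decouple only away from the lateral boundary, so concentration of the membrane stress there has to be excluded. The fourth order remainder is responsible for the exponent $8/3$, and we do not know whether this exponent is optimal.

\medskip

Section~2 fixes the setting and Section~3 states the results. The positive results are proved in Section~4 and the counterexample is constructed in Section~5.

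\section{Setting of the problem}

Let $S\subset\R^2$ be a bounded Lipschitz domain. Let $\Gamma\subset\partial S$ be a non-empty finite union of relatively open connected sets, which we call arcs. (In \cite{MS} the number of arcs is not required to be finite.) We put $\Gamma_h:=\Gamma\times(-\frac h2,\frac h2)$, and $H^1_\Gamma$ denotes the $H^1$ functions on $S$ that vanish on $\Gamma$.

We use on $\Omega_h$ the measure $d\mu:=dz/h$, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. For functions of $z'=(z_1,z_2)$ this is the norm of $L^p(S)$. A bar denotes the average in $z_3$. When we speak of convergence, a field $F$ on $\Omega_h$ is identified with $F(x',hx_3)$ on $S\times(-\frac12,\frac12)$. For $F\in\mthree$ we denote by $F''$ the upper left $2\times2$ block. For a $2\times 2$ matrix $A$, $\iota A\in\mthree$ is its extension by zeros.

The density $W\colon\mthree\to[0,+\infty]$ satisfies the hypotheses of \cite{MS}:
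\begin{align}
&W\in C^1(\{\det F>0\}),\quad W=+\infty \text{ on }\{\det F\leq0\},\quad W\to+\infty\text{ as }\det F\to0^+;\label{W1}\\
&W(RF)=W(F)\quad\text{for all }R\in SO(3);\label{W2}\\
&W(\Id)=0,\quad W\geq c\dist^2(\cdot,SO(3)),\quad W\text{ is }C^2\text{ near }SO(3);\label{W3}\\
&|\tau(F)|\leq C(W(F)+1)\quad\text{if }\det F>0,\qquad\text{where }\tau(F):=DW(F)F^T.\label{W4}
\end{align}
Distinguishing whether or not $F$ is near $SO(3)$, we obtain
\begin{equation}\label{tau}
|\tau(F)|\leq C\big(\dist(F,SO(3))+W(F)\big).
\end{equation}

A deformation is a map $y=\id+w\in H^1(\Omega_h;\R^3)$ with $w=0$ on $\Gamma_h$. Given a vertical load $f\in L^2(S)$, its elastic and total energies are
$$
\E^h(y):=\int W(\nabla y)\,d\mu,\qquad \F^h(y):=\E^h(y)-\int_S f\,\overline{w}_3\,dx'.
$$
For $\delta>0$, the energy stored at strains larger than $\delta$ is
$$
\D^h_\delta(y):=\int_{\{\dist(\nabla y,SO(3))>\delta\}}W(\nabla y)\,d\mu.
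$$

Let $\E^h(y)<\infty$ and let $\phi\in C^1_b(\R^3;\R^3)$, that is, let $\phi$ be $C^1$ and bounded together with its gradient. By \eqref{W4} and Gronwall's lemma, $|\frac{d}{ds}W((\Id+sA)F)|\leq C|A|(W(F)+1)$ when $|sA|$ is small. Dominated convergence then gives, as in \cite[Theorem~2.4]{Ball},
\begin{equation}\label{firstvar}
\frac{d}{ds}\Big|_{s=0}\F^h(y+s\,\phi\circ y)=\int\big(\tau(\nabla y):\nabla\phi(y)-f\phi_3(y)\big)\,d\mu.
\end{equation}

\begin{defn}[\cite{Ball,MS}]\label{def:stat}
A deformation $y$ of finite energy is a \emph{stationary point} of $\F^h$ if \eqref{firstvar} is zero for every $\phi\in C^1_b(\R^3;\R^3)$ that vanishes on $\Gamma_h$.
\end{defn}

\section{Statement of the main results}

For $\beta\geq2$ we consider the loads
\begin{equation}\label{load}
f^h=h^{(\beta+2)/2}g,\qquad g\in L^2(S),
\end{equation}
and recall the $\Gamma$-limits $\J_\beta$ of $h^{-\beta}\F^h$ from \cite{FJM02,FJM06}. Let $\LL:=D^2W(\Id)$, $Q_3(F):=\LL F:F$, and
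$$
Q_2(A)=\LL_2A:A:=\min\{Q_3(F):\ F''=A\}.
$$
Both forms depend only on the symmetric part of their argument and are positive definite on symmetric matrices.

For $\beta>2$ a state is a pair $(u,v)\in H^1_\Gamma(S;\R^2)\times H^2(S)$ with $v=0$ and $\nabla v=0$ on $\Gamma$. If $\beta<4$ it must also satisfy the constraint
\begin{equation}\label{constraint}
\sym\nabla u+\tfrac12\nabla v\otimes\nabla v=0.
\end{equation}
Let $e_\beta(u,v)$ be the left-hand side of \eqref{constraint} if $\beta\leq4$, and $\sym\nabla u$ if $\beta>4$. Then
$$
\I_\beta(u,v):=\int_S\Big(\frac12Q_2(e_\beta(u,v))+\frac1{24}Q_2(\nabla^2v)\Big)dx',\qquad \J_\beta:=\I_\beta-\int_Sgv\,dx'.
$$
For $\beta=2$ a state is an isometric immersion $y\in H^2(S;\R^3)$ with $y=(x',0)$ and $\nabla y=(e_1|e_2)$ on $\Gamma$. Denoting its second fundamental form by ${\rm II}$,
$$
\J_2(y):=\frac1{24}\int_SQ_2({\rm II})\,dx'-\int_Sgy_3\,dx'.
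$$

A state is \emph{stationary} if $\J_\beta$ has zero derivative along every differentiable curve of states through it. For $\beta\geq4$ this means that the Euler--Lagrange equations hold. For $\beta<4$ it is Hornung's notion of stationarity \cite{Hor1,Hor2}. It is implied by the vanishing of the first variation on all infinitesimal bendings, and hence by any Lagrange multiplier rule.

Given deformations $y^h=\id+w^h$, we set
$$
u^h:=h^{-\min\{\beta-2,\,\beta/2\}}(\overline w^h_1,\overline w^h_2),\qquad v^h:=h^{-(\beta-2)/2}\,\overline w^h_3 .
$$
Suppose that $\E^h(y^h)\leq Ch^\beta$. By \cite{FJM02,FJM06} and Lemma~\ref{lem:rot} below, along a subsequence $u^h\wto u$ and $v^h\to v$ in $H^1$ for some state $(u,v)$ if $\beta>2$, and $\overline y^h\to y$ in $H^1$ for some state $y$ if $\beta=2$. We call these states the \emph{limit points} of $(y^h)$. The theorem of Mora and Scardia \cite[Theorem~3.1]{MS} reads as follows.
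\begin{equation}\label{MS}
\parbox{0.85\textwidth}{\emph{If $\beta\geq4$ and $y^h$ are stationary points for the loads \eqref{load} with $\E^h(y^h)\leq Ch^\beta$, then every limit point is stationary for $\J_\beta$.}}
\end{equation}

Our first result is an a priori estimate.

\begin{thm}\label{thm:apriori}
Assume \eqref{W1}--\eqref{W4}. There are constants $c_0,\delta_0,h_0,C>0$, depending only on $S$, $\Gamma$, and $W$, with the following property. If $h\leq h_0$, $f\in L^2(S)$, and $y$ is a stationary point of $\F^h$ with $\E^h(y)\leq c_0h^{8/3}$, then
\begin{equation}\label{apriori}
\E^h(y)\leq C\big(h^{-2}\|f\|_2^2+\D^h_{\delta_0}(y)\big).
\end{equation}
\end{thm}

It leads to the following extension of \eqref{MS}.

\begin{thm}\label{thm:conv}
Assume \eqref{W1}--\eqref{W4} and let $\beta>8/3$. Let $y^h$ be stationary points for the loads \eqref{load} such that
\begin{equation}\label{weakhyp}
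\E^h(y^h)\leq c_0h^{8/3},\qquad \D^h_{\delta_0}(y^h)\leq Ch^\beta .
\end{equation}
Then $\E^h(y^h)\leq Ch^\beta$ for small $h$. Along a subsequence, $(y^h)$ has a limit point $(u,v)$ and the following holds.
\begin{itemize}
\item[(i)] If $\beta\geq4$, then $(u,v)$ is stationary for $\J_\beta$, and the strains
$$
U^h:=h^{-\beta/2}\big(\sqrt{(\nabla y^h)^T\nabla y^h}-\Id\big)
$$
converge strongly in $L^p$ for every $p<2$. If moreover $\D^h_\delta(y^h)=o(h^\beta)$ for every $\delta>0$, then $U^h$ converges strongly in $L^2$ and $h^{-\beta}\E^h(y^h)\to\I_\beta(u,v)$.
\item[(ii)] If $8/3<\beta<4$, then
\begin{equation}\label{enineq}
\frac1{12}\int_SQ_2(\nabla^2v)\,dx'\leq\int_Sgv\,dx'.
\end{equation}
\end{itemize}
\end{thm}

Equality in \eqref{enineq} is stationarity along the curve $((1+s)^2u,(1+s)v)$. Full stationarity cannot be obtained in (ii), nor anywhere else in the range $2\leq\beta<4$. To state this, let
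\begin{equation}\label{domain}
S:=\big((0,2)\times(-1,1)\big)\setminus\big\{x_1\leq1,\ |x_2|\geq1-\tfrac{x_1}2\big\},\qquad\Gamma:=\{0\}\times(-1,1).
\end{equation}
This is a square with two triangular notches. It contains the open triangle $\Delta$ with vertices $(0,\pm1)$ and $(2,0)$. Let $J:={\rm diag}(1,-1,-1)$.

\begin{thm}\label{thm:counter}
Let $S$ and $\Gamma$ be given by \eqref{domain}. In addition to \eqref{W1}--\eqref{W4}, assume that $W$ is polyconvex, that $W(F)\geq c|F|^p-C$ for some $p>3$, and that $W(JFJ)=W(F)$. Let $g\in L^2(S)$ be odd in $x_2$, with $g=x_2$ on $\Delta$.

Then for every $\beta\in[2,4)$ there are stationary points $y^h$ for the loads \eqref{load}, with $\E^h(y^h)\leq Ch^\beta$, such that no limit point of $(y^h)$ is stationary for $\J_\beta$. Moreover:
\begin{itemize}
\item[(a)] if $g=x_2$ on all of $S$, then $\E^h(y^h)\geq ch^\beta$ and no limit point is the undeformed plate;
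\item[(b)] if $g=0$ outside $\Delta$, then $\E^h(y^h)=o(h^\beta)$ and the limit is the undeformed plate.
\end{itemize}
\end{thm}

\begin{rem}
The isotropic density $W(F)=|F|^4+12/\det F-21$, for $\det F>0$, satisfies all the assumptions. Indeed, $|F|^4\geq9(\det F)^{4/3}$ shows that $W\geq0$, with equality exactly on $SO(3)$. Moreover $Q_3(F)=24|\sym F|^2+20({\rm tr}\,F)^2$ and $\tau(F)=4|F|^2FF^T-(12/\det F)\,\Id$.
\end{rem}

\begin{rem}
By (b), assuming convergence of the energies does not restore \eqref{MS} for $\beta<4$. Nor is the failure due to the form of Definition~\ref{def:stat}. If $W$ is $C^1$ and quasiconvex with $|DW(F)|\leq C(1+|F|)$, and satisfies \eqref{W2}, \eqref{W3}, and $W(JFJ)=W(F)$, the same proof gives weak solutions of the conventional Euler--Lagrange equations with the same properties. Our example uses a region where the limit is flat. We do not know whether a limit point with nowhere vanishing curvature can fail to be stationary for $2<\beta<4$.
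\end{rem}

\begin{rem}
The second condition in \eqref{weakhyp} is void if $\dist(\nabla y^h,SO(3))\leq\delta_0$ a.e. In particular, for $f=0$ the identity is the only stationary point with strain at most $\delta_0$ and energy at most $c_0h^{8/3}$. This may be compared with John's uniqueness theorem \cite{John}, which concerns a fixed body with Dirichlet data on the whole boundary.

The last term in \eqref{apriori} cannot be dropped. The hypotheses allow $DW(F_1)=0$ at some $F_1=\Id+b\otimes e_1\notin SO(3)$. On a rectangle clamped along $\{x_1=0\}$, take $\nabla y=F_1$ in a thin slab $\{1<z_1<1+\ell\}$ and $\nabla y=\Id$ elsewhere. This deformation is stationary for $f=0$ and has arbitrarily small positive energy.
\end{rem}

\section{Proof of Theorems~\ref{thm:apriori} and \ref{thm:conv}}

We use the following standard description of a Lipschitz domain. For $x\in\overline S$ and $r\leq r_0$ there is a \emph{patch} $U=U(x,r)$ with
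$$
S\cap B_r(x)\subset U\subset S\cap B_{\Lambda r}(x),
$$
such that $r^{-1}U$ is bi-Lipschitz equivalent to the unit square, with uniform constants. On patches, and on their products with intervals of length comparable to $r$, the Poincar\'e, Sobolev, trace, and Korn inequalities hold with uniform scaled constants. So does the rigidity estimate \cite[Theorem~3.1]{FJM02}, \cite[Theorem~5]{FJM06}, which bounds the $L^2$ distance of $\nabla y$ from a suitable constant rotation by $C\|\dist(\nabla y,SO(3))\|_{L^2}$. If $B_{r/2}(x)$ meets $\Gamma$, then $\partial U$ contains a subarc of $\Gamma$ of diameter at least $cr$. This is the only consequence of the finiteness of the number of arcs that we use.

We need three lemmas. The first is \cite[Theorem~6]{FJM06} with the boundary condition built in.

\begin{lem}\label{lem:rot}
Let $h$ be small, let $y=\id+w$ be a deformation with $\E^h(y)\leq C\eps^2$, and put $\lambda:=\eps/h$. There is a Lipschitz map $M\colon\overline S\to\mthree$ with $M=0$ on $\Gamma$ and
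\begin{equation}\label{rot}
\|\nabla w-M\|_2\leq C\eps,\qquad\|M\|_{H^1}\leq C\lambda,\qquad\|\nabla M\|_\infty\leq C\lambda/h.
\end{equation}
In particular $\|w\|_2\leq C\lambda$. If $\lambda$ is small, one can also require that $R:=\Id+M$ takes values in $SO(3)$.
\end{lem}

\begin{proof}
Take a partition of unity $(\chi_j)$ on $\overline S$ with bounded overlap, with $\chi_j$ supported in $B_h(x_j)$ and $|\nabla\chi_j|\leq C/h$. Let $V_j:=U(x_j,2h)\times(-\frac h2,\frac h2)$ and $\eps_j^2:=\int_{V_j}W(\nabla y)\,d\mu$. Rigidity gives rotations $R_j$ with
\begin{equation}\label{locrig}
\int_{V_j}|\nabla y-R_j|^2d\mu\leq C\eps_j^2.
\end{equation}
Suppose that $B_h(x_j)$ meets $\Gamma$. By the trace inequality there is $b\in\R^3$ with
$$
\int_{\Gamma_h\cap\partial V_j}|(\Id-R_j)z-b|^2\,d\mathcal H^2\leq Ch^2\eps_j^2 .
$$
The left-hand side is at least $ch^4(|(\Id-R_j)e_3|^2+|(\Id-R_j)\xi|^2)$ for some horizontal unit vector $\xi$. Since $R_j$ is a rotation, it is then at least $ch^4|\Id-R_j|^2$. So for these $j$ we may take $R_j=\Id$ in \eqref{locrig}.

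If the supports of $\chi_j$ and $\chi_k$ meet in $\overline S$, then $|R_j-R_k|\leq C(\eps_j+\eps_k)/h$. Hence $M:=\sum_j\chi_j(R_j-\Id)$ vanishes on $\Gamma$ and satisfies \eqref{rot}, where the $L^2$ norms of $M$ and $w$ are bounded by the Poincar\'e inequality. Finally, $\dist(\Id+M,SO(3))$ is at most $C\lambda$ in $L^\infty$ and at most $C\eps$ in $L^2$. For small $\lambda$ we can therefore project $\Id+M$ onto $SO(3)$ without affecting the estimates.
\end{proof}

With $\eps=h^{\beta/2}$, the weak $H^1$ limit of $M/\lambda$ vanishes on $\Gamma$. This gives the boundary conditions on $\nabla v$ and $\nabla y$ for the limit points.

For a field $F$ on $\Omega_h$, extend $|F|$ to $S\times\R$ by successive even reflections in $z_3$. Let $\MM F(z)$ be the supremum of the averages of $|F|$ over the sets $B_r(z)\cap(S\times\R)$. The maximal theorem on $S\times\R$ and periodicity give $\|\MM F\|_2\leq C\|F\|_2$, with $C$ independent of $h$.

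\begin{lem}\label{lem:trunc}
Let $\eta\in H^1(\Omega_h;\R^3)$ vanish on $\Gamma_h$, let $t>0$, and let $B:=\{\MM\nabla\eta>t\}$. There is a bounded map $\eta^t\colon\R^3\to\R^3$ with $\Lip\eta^t\leq Ct$, which vanishes on $\Gamma_h$ and agrees with $\eta$ a.e.\ in $\Omega_h\setminus B$. Moreover,
$$
t^2\mu(B)+\|\nabla\eta^t\|_2^2\leq C\|\nabla\eta\|_2^2 .
$$
\end{lem}

\begin{proof}
This is the usual Lipschitz truncation, see \cite[Proposition~A.1]{FJM02} and \cite{DMS}. Extend $\eta$ to $S\times\R$ by even reflections. The Poincar\'e inequality on shrinking patches gives $|\eta(z)-\eta(\tilde z)|\leq Ct|z-\tilde z|$ for Lebesgue points $z,\tilde z\in\Omega_h\setminus B$. Let $r:=\dist(z,\Gamma_h)$. A patch of size $Cr$ around $z$ has a piece of $\Gamma\times\R$ of area at least $cr^2$ in its boundary, so the mean of $\eta$ on it is at most $Ctr$. (If $r$ is not small, use all of $S$ in place of a patch.) Hence $|\eta(z)|\leq Ctr$. The map equal to $\eta$ at these points and to $0$ on $\Gamma_h$ is thus $Ct$-Lipschitz, and we extend it to $\R^3$. The last estimate follows from the maximal theorem.
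\end{proof}

Give the symmetric $2\times2$ fields in $L^2(S)$ the scalar product $\int_S\LL_2A:A'\,dx'$. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of $\{\sym\nabla\zeta:\zeta\in H^1_\Gamma(S;\R^2)\}$. The next lemma says that $\Pi\Xi$ neither oscillates nor concentrates at the boundary on the scale $h$, unless $\Xi$ does.

\begin{lem}\label{lem:layer}
For every $\kappa>0$ there are $C_\kappa,h_\kappa>0$ with the following property. If $h\leq h_\kappa$, $\Xi\in H^1_\Gamma$ is a symmetric field, and $T:=\Pi\Xi$, then there is a symmetric field $T_1\in H^1_0(S)$ with
$$
\|T-T_1\|_2+h\|\nabla T_1\|_2\leq\kappa\|T\|_2+C_\kappa h\|\nabla\Xi\|_2 .
$$
\end{lem}

\begin{proof}
We have $T=\sym\nabla a+\Xi$ with $a\in H^1_\Gamma$, and $\int_S\LL_2T:\nabla\zeta=0$ for all $\zeta\in H^1_\Gamma$. Let $d:=\dist(\cdot,\partial S)$ and $m(r):=\int_{\{d<r\}}|T|^2$.

Fix $x\in\partial S$ and $U:=U(x,4r)$. If $B_{2r}(x)$ meets $\Gamma$, put $\Xi_U:=0$ and $b:=a$. Otherwise let $\Xi_U$ be the mean of $\Xi$ on $U$, and let $b$ be $a+\Xi_Ux'$ minus a suitable infinitesimal rigid motion. In both cases $\sym\nabla b=T-(\Xi-\Xi_U)$, and the Poincar\'e, Korn, and Sobolev inequalities give
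$$
\|\Xi-\Xi_U\|_{L^2(U)}\leq Cr\|\nabla\Xi\|_{L^2(U)},\qquad\|b\|_{L^2(U)}\leq Cr^{2/3}\|\sym\nabla b\|_{L^{3/2}(U)} .
$$
Testing the equation with $\chi^2b$, where $\chi$ is a cut-off between $B_r(x)$ and $B_{2r}(x)$, yields
$$
\|T\|_{L^2(S\cap B_r(x))}\leq Cr^{-1/3}\|T\|_{L^{3/2}(U)}+Cr\|\nabla\Xi\|_{L^2(U)} .
$$
For $\theta\in(0,1)$ the set $U\cap\{d<\theta r\}$ has area at most $C\theta r^2$. By H\"older's inequality,
$$
r^{-1/3}\|T\|_{L^{3/2}(U)}\leq C\theta^{1/6}\|T\|_{L^2(U)}+C\|T\|_{L^2(U\cap\{d\geq\theta r\})} .
$$
We square and sum over a cover of $\{d<r/2\}$ with bounded overlap, and obtain
$$
m(r/2)\leq C\theta^{1/3}\|T\|_2^2+C\big(m(4\Lambda r)-m(\theta r)\big)+Cr^2\|\nabla\Xi\|_2^2 .
$$
Apply this to the radii $r_j:=2\rho(4\Lambda/\theta)^j$, $0\leq j<n$. The layers $\{\theta r_j\leq d<4\Lambda r_j\}$ are disjoint, so one of them carries at most $\|T\|_2^2/n$. Since $m$ is increasing, for small $\rho$ we get
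\begin{equation}\label{layer}
m(\rho)\leq C(\theta^{1/3}+n^{-1})\|T\|_2^2+C_{\theta,n}\,\rho^2\|\nabla\Xi\|_2^2 .
\end{equation}

On an interior ball we define $b$ as in the second case above. The interior $H^2$ estimate for the constant coefficient system solved by $b$, together with Korn's inequality and a covering, gives
$$
\|\nabla T\|_{L^2(\{d>\rho/2\})}\leq C\rho^{-1}\|T\|_2+C\|\nabla\Xi\|_2 .
$$
Now take $T_1:=\chi T$, where $\chi=0$ on $\{d<\rho/2\}$, $\chi=1$ on $\{d>\rho\}$, and $|\nabla\chi|\leq C/\rho$. Choosing $\rho=nh$, with $n$ large and $\theta$ small, proves the lemma.
\end{proof}

Both theorems follow from the next proposition, which is the three-dimensional version of the identity obtained by testing the von K\'arm\'an equations with $(2u,v)$. We omit the index $h$. Applied to fields, the symbols $O(\eps)$ and $o(\eps)$ refer to the norm $\|\cdot\|_2$.

\begin{prop}\label{prop:virial}
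Let $h\to0$ along a sequence, let $0<\eps=o(h^{4/3})$, and let $0<s\to0$. Let $y=\id+w$ be stationary for the load $f$, with
$$
\E^h(y)\leq C\eps^2,\qquad\|f\|_2\leq Ch\eps .
$$
Let $R=\Id+M\in SO(3)$ be given by Lemma~\ref{lem:rot}. Then there are sets $B$ with $\mu(B)\to0$ and Lipschitz maps $\tilde y=\id+\tilde w$ with $\nabla\tilde y=\nabla y$ a.e.\ outside $B$, such that
$$
\|\nabla\tilde w\|_\infty+\|M\|_\infty\to0,\qquad \nabla\tilde w-M=O(\eps).
$$
The strain $E:=\frac12(\nabla\tilde y^T\nabla\tilde y-\Id)$ is $O(\eps)$ and satisfies
\begin{equation}\label{virial}
\int Q_3(E)\,d\mu+\int_SQ_2\big(\Pi\overline{E''}\big)\,dx'=\int_Sf\,\overline w_3\,dx'+o(\eps^2).
\end{equation}
Moreover,
\begin{equation}\label{split}
\begin{gathered}
\E^h(y)=\frac12\int Q_3(E)\,d\mu+\int_BW(\nabla y)\,d\mu+o(\eps^2),\\
\int_BW(\nabla y)\,d\mu\leq\D^h_s(y)+o(\eps^2).
\end{gathered}
\end{equation}
\end{prop}

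\begin{proof}
\textit{Step 1. Truncation of the displacement.}
We have $\lambda=\eps/h=o(h^{1/3})$, and $\|M\|_p\leq C_p\lambda$ for all $p<\infty$. By the Lipschitz bound in \eqref{rot}, $M$ varies by at most $C\lambda$ on a patch of size $h$. Taking $p=12$, we get
$$
\|M\|_\infty\leq C\lambda h^{-1/6}\leq Ch^{1/6}.
$$
Put $t_j:=2^j\max\{s,h^{1/7}\}$, and choose $n\to\infty$ so slowly that $t_n\to0$. For small $h$ we have $\|M\|_\infty\leq t_0/2$, and therefore
$$
\sum_{j=1}^nt_j^2\,\mu(\{\MM\nabla w>t_j\})\leq\sum_{j=1}^nt_j^2\,\mu(\{\MM(\nabla w-M)>t_j/2\})\leq C\eps^2 .
$$
As in \cite{DMS}, we select a level $t\in\{t_1,\dots,t_n\}$ for which $B:=\{\MM\nabla w>t\}$ satisfies
\begin{equation}\label{bad}
t^2\mu(B)\leq C\eps^2/n .
\end{equation}
In particular $\mu(B)\to0$. Let $\tilde w:=w^t$ be given by Lemma~\ref{lem:trunc} and let $H:=\nabla\tilde w$. Then
\begin{equation}\label{HM}
|H|+|M|\leq Ct,\qquad H-M=O(\eps),\qquad w-\tilde w=O(\eps),
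\end{equation}
where the last bound follows from the Poincar\'e inequality. Since $R\in SO(3)$, we have $\sym M+\frac12M^TM=0$. Comparing with $E=\sym H+\frac12H^TH$ gives $|E|\leq C|H-M|$. Thus $|E|\leq Ct$ and $E=O(\eps)$.

By frame indifference, near the identity $W(F)$ is a $C^2$ function of $\frac12(F^TF-\Id)$. Hence $W(\nabla\tilde y)=\frac12Q_3(E)+o(1)|E|^2$ uniformly, and
\begin{equation}\label{const}
DW(\nabla\tilde y)=(\Id+H)\Sigma,\qquad\Sigma=\Sigma^T=\LL E+o(\eps).
\end{equation}
On $B$ we have $W(\nabla\tilde y)\leq Ct^2$. Where $\dist(\nabla y,SO(3))\leq s$ we have $W(\nabla y)\leq Cs^2\leq Ct^2$. So \eqref{bad} implies \eqref{split}.

\medskip
\textit{Step 2. Test functions on the reference configuration.}
Let $K:=\min\{n^{1/4},t^{-1/2}\}$, so that $K\to\infty$. We claim that
\begin{equation}\label{lagr}
\int DW(\nabla\tilde y):\nabla\psi\,d\mu=\int f\psi_3\,d\mu+o(\eps^2),
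\end{equation}
uniformly over the maps $\psi$ that vanish on $\Gamma_h$ and have $\Lip\psi\leq CKt$.

Extend $\psi$ to a bounded Lipschitz map on $\R^3$. For small $h$, $\tilde y$ is a bi-Lipschitz homeomorphism of $\R^3$ that fixes $\Gamma_h$. So $\phi:=\psi\circ\tilde y^{-1}$ is bounded, vanishes on $\Gamma_h$, and has $\Lip\phi\leq CKt$. Subtract from each component of $\phi$ its truncation at the levels $\pm1/k$, and mollify. This gives $\phi^k\in C^1_b$ vanishing on $\Gamma_h$, with $\Lip\phi^k\leq CKt$, such that $\phi^k\to\phi$ uniformly and $\nabla\phi^k\to\nabla\phi$ a.e.

We use $\phi^k$ in Definition~\ref{def:stat} and let $k\to\infty$ for fixed $h$. Outside $B$ we have $y=\tilde y$, and $\tilde y^{-1}$ preserves null sets. Hence, a.e.\ outside $B$,
$$
\tau(\nabla y):\nabla\phi^k(y)\to\tau(\nabla\tilde y):\nabla\phi(\tilde y)=DW(\nabla\tilde y):\nabla\psi ,
$$
and the convergence is dominated. By \eqref{tau} and \eqref{bad}, the contribution of $B$ is at most
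$$
CKt\int_B|\tau(\nabla y)|\,d\mu\leq CKt\big(\mu(B)^{1/2}\eps+\eps^2\big)\leq C\big(Kn^{-1/2}+Kt\big)\eps^2=o(\eps^2).
$$
Similarly $\int_B|DW(\nabla\tilde y)||\nabla\psi|\,d\mu\leq CKt^2\mu(B)=o(\eps^2)$. Finally $|\phi(y)-\psi|\leq CKt|w-\tilde w|$, so replacing $\phi_3(y)$ by $\psi_3$ in the load term costs $o(h\eps^2)$. This proves \eqref{lagr}.

\medskip
\textit{Step 3. An approximate linear equation.}
We claim that, uniformly over $\eta\in H^1(\Omega_h;\R^3)$ with $\eta=0$ on $\Gamma_h$,
\begin{equation}\label{lin}
\Big|\int\LL E:\nabla\eta\,d\mu\Big|\leq o(\eps)\,\|\nabla\eta\|_2 .
\end{equation}
Normalize $\|\nabla\eta\|_2=\eps$, and let $\psi:=\eta^{Kt}$ be given by Lemma~\ref{lem:trunc}. Then $\nabla\psi=O(\eps)$, and $\nabla\psi=\nabla\eta$ outside a set of measure at most $C\eps^2/(Kt)^2$. Since $|E|\leq Ct$,
$$
\Big|\int\LL E:\nabla(\eta-\psi)\,d\mu\Big|\leq C\eps^2/K .
$$
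By \eqref{const}, \eqref{lagr}, and $\|f\|_2\|\psi\|_2\leq Ch\eps^2$, we also have $\int\LL E:\nabla\psi\,d\mu=o(\eps^2)$. This proves \eqref{lin}.

\medskip
\textit{Step 4. The dilation.}
Let $\tilde u$ be the average in $z_3$ of $(\tilde w_1,\tilde w_2)$, and put
$$
\Xi:=\tfrac12(M^TM)'',\qquad P:=\sym\nabla\tilde u+\Xi .
$$
By \eqref{HM} we have $|\nabla\tilde u|\leq Ct$ and $\nabla\tilde u-M''=O(\eps)$. Replacing $H$ or $\nabla\tilde u$ by $M$ or $M''$ in a quadratic expression therefore produces an error $O(t\eps)$. In particular
\begin{equation}\label{P}
P=\overline{E''}+o(\eps)=O(\eps).
\end{equation}

We first show that
\begin{equation}\label{quartic}
|M''|^2=o(\eps).
\end{equation}
We have $\sym\nabla\tilde u=P-\Xi$ with $\|\Xi\|_4\leq C\lambda^2$. Korn's inequality with mixed growth \cite[Theorem~2.1]{CDM} gives
$$
\nabla\tilde u=A+F_2+F_4,\qquad\|F_2\|_2\leq C\|P\|_2,\qquad\|F_4\|_4\leq C\|\Xi\|_4,
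$$
with $A$ a constant skew matrix. Since $\tilde u=0$ on $\Gamma$, the ordinary Korn inequality gives $|A|\leq C(\eps+\lambda^2)$, so $A$ can be absorbed in $F_2$ or in $F_4$. Thus $M''=F_4'+F_2'$ with $\|F_4'\|_4\leq C\lambda^2$ and $F_2'=O(\eps)$. From $|M''|^2\leq|F_4'|^2+2|M''||F_2'|$ we get
$$
\big\||M''|^2\big\|_2\leq C\lambda^4+Ct\eps .
$$
As $\lambda^4=\eps\cdot\eps^3/h^4=o(\eps)$, this proves \eqref{quartic}. This is the step that requires the exponent $4/3$.

Now define
$$
Z:=\tfrac12M^TM+\sym(M^T\iota M''),\qquad q:=-R\,(2Z_{13},2Z_{23},Z_{33})^T,
$$
$$
\psi:=\tilde w+(\tilde u,0)+z_3\,q(z').
$$
The vector $q$ is chosen so that $\sym(R^Tq\otimes e_3)=\iota Z''-Z$. It vanishes on $\Gamma$ and satisfies $|q|\leq Ct^2$ and $|\nabla q|\leq Ct|\nabla M|$. By \eqref{rot}, $\psi$ is $Ct$-Lipschitz and $z_3\nabla q=O(t\eps)$. Therefore
\begin{align*}
\sym\big((\Id+H)^T\nabla\psi\big)
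&=E+\tfrac12H^TH+\iota\sym\nabla\tilde u+\sym(H^T\iota\nabla\tilde u)\\
&\qquad+\sym\big((\Id+H)^Tq\otimes e_3\big)+o(\eps)\\
&=E+\iota\sym\nabla\tilde u+Z+\sym(R^Tq\otimes e_3)+o(\eps)\\
&=E+\iota(\sym\nabla\tilde u+Z'')+o(\eps).
\end{align*}
Since $Z''=\Xi+(M'')^TM''$, by \eqref{quartic} this equals $E+\iota P+o(\eps)$. We insert $\psi$ in \eqref{lagr} and use \eqref{const}. The term $z_3q_3$ does no work because $f$ is independent of $z_3$, and $\int f(w_3-\tilde w_3)\,d\mu=O(h\eps^2)$. We obtain
\begin{equation}\label{almost}
\int Q_3(E)\,d\mu+\int\LL E:\iota P\,d\mu=\int_Sf\,\overline w_3\,dx'+o(\eps^2).
\end{equation}

\medskip
\textit{Step 5. The membrane term.}
Let $T:=\Pi P=\Pi\Xi$, so that $T=O(\eps)$. We have $P-T=\sym\nabla\zeta$ with $\zeta\in H^1_\Gamma$, and $\nabla\zeta=O(\eps)$ by Korn's inequality. By \eqref{lin} with $\eta=(\zeta,0)$, we may replace $P$ by $T$ in \eqref{almost}.

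The minimization that defines $Q_2$ provides a linear map $A\mapsto b(A)\in\R^3$ such that
$$
\LL\big(\iota A+b(A)\otimes e_3\big)=\iota\LL_2A
$$
for every symmetric $A$. The field $\Xi$ vanishes on $\Gamma$ and $h\|\nabla\Xi\|_2\leq Ct\eps$. So Lemma~\ref{lem:layer}, with $\kappa\to0$ slowly, gives $T_1\in H^1_0$ with $T-T_1=o(\eps)$ and $h\nabla T_1=o(\eps)$. The map $\eta:=z_3b(T_1)$ then satisfies $\nabla\eta=b(T)\otimes e_3+o(\eps)$, and \eqref{lin} gives $\int\LL E:(b(T)\otimes e_3)\,d\mu=o(\eps^2)$. Hence, by \eqref{P},
$$
\int\LL E:\iota T\,d\mu=\int_S\overline{E''}:\LL_2T\,dx'+o(\eps^2)=\int_SQ_2\big(\Pi\overline{E''}\big)\,dx'+o(\eps^2).
$$
Together with \eqref{almost}, this proves \eqref{virial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Suppose the statement is false. Then for every $k$ there are $h\leq1/k$, a load $f$, and a stationary point $y$ with
$$
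k\big(h^{-2}\|f\|_2^2+\D^h_{1/k}(y)\big)<\E^h(y)\leq h^{8/3}/k .
$$
Apply Proposition~\ref{prop:virial} with $\eps^2:=\E^h(y)$ and $s:=1/k$. We have $\|f\|_2=o(h\eps)$, and $\|w\|_2\leq C\eps/h$ by Lemma~\ref{lem:rot}. So the right-hand side of \eqref{virial} is $o(\eps^2)$, and therefore $\int Q_3(E)\,d\mu=o(\eps^2)$. Since $\D^h_s(y)=o(\eps^2)$, \eqref{split} yields $\eps^2=o(\eps^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Theorem~\ref{thm:apriori} gives $\E^h(y^h)\leq Ch^\beta$. Pass to a subsequence with limit point $(u,v)$, and apply Proposition~\ref{prop:virial} with $\eps=h^{\beta/2}$. If $\D^h_\delta(y^h)=o(h^\beta)$ for all $\delta>0$, we choose $s\to0$ so slowly that $\D^h_s(y^h)=o(h^\beta)$. Otherwise $s\to0$ is arbitrary. The right-hand side of \eqref{virial}, divided by $\eps^2$, tends to $\int_Sgv$.

By \cite[Lemmas~1 and~2]{FJM06}, along a further subsequence $(R^T\nabla y^h-\Id)/\eps\wto G$ in $L^2$, where
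$$
\sym G''=P_0(x')-x_3\nabla^2v,\qquad\text{and}\quad P_0=e_\beta(u,v)\ \text{ if }\beta\geq4 .
$$
The fields $\tilde G:=(R^T\nabla\tilde y-\Id)/\eps$ are bounded in $L^2$ and coincide with the previous ones outside $B$. So they have the same weak limit. Since $E/\eps=\sym\tilde G+\frac\eps2\tilde G^T\tilde G$ and $\eps\tilde G\to0$ uniformly, $E/\eps\wto\sym G$. Lower semicontinuity in \eqref{virial} now gives
\begin{equation}\label{lsc}
\begin{split}
\int_Sgv\,dx'&\geq\int Q_3(G)\,dx+\int_SQ_2(\Pi P_0)\,dx'\\
&\geq\int_S\Big(Q_2(P_0)+\frac1{12}Q_2(\nabla^2v)+Q_2(\Pi P_0)\Big)dx' .
\end{split}
\end{equation}
This proves (ii).

If $\beta\geq4$, then $(u,v)$ is stationary by \eqref{MS}. The equation for $u$ says that $\Pi P_0=P_0$. The variation in the direction $(2u,v)$ for $\beta=4$, or $(0,v)$ for $\beta>4$ (where $u=0$), shows that the two ends of \eqref{lsc} are equal. Hence
$$
\eps^{-2}\int Q_3(E)\,d\mu\to\int Q_3(G)\,dx=2\,\I_\beta(u,v),
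$$
and $E/\eps\to\sym G$ strongly in $L^2$. Outside $B$ we have $U^h=E/\eps+o(1)|E|/\eps$ uniformly. Moreover $|U^h|^2\leq C\eps^{-2}W(\nabla y^h)$ everywhere, so $U^h$ is bounded in $L^2$. As $\mu(B)\to0$, it follows that $U^h\to\sym G$ in $L^p$ for $p<2$. If $\D^h_s(y^h)=o(\eps^2)$, then \eqref{split} gives the convergence in $L^2$ and the convergence of the energies.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}

Fix $\beta\in[2,4)$ and put $\lambda:=h^{(\beta-2)/2}$. If $\beta=2$ we write $v:=y_3$ for a limit point $y$, so that $v^h\to v$ in all cases.

\medskip
\textit{Step 1. Symmetric minimizers are stationary.}
For a map $y$ let $y^J(z):=Jy(Jz)$. The sets $\Omega_h$ and $\Gamma_h$ are invariant under $J$. Since $W(JFJ)=W(F)$ and $g$ is odd in $x_2$, we have $\F^h(y^J)=\F^h(y)$.

The deformations in $W^{1,p}$ with $y^J=y$ form a weakly closed set that contains the identity. By polyconvexity and $p>3$, $\F^h$ is coercive and sequentially weakly lower semicontinuous \cite{Ball77}. So it has a minimizer $y^h=\id+w^h$ in this set.

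Let $\ell(\phi)$ denote the derivative \eqref{firstvar} at $y^h$, for $\phi\in C^1_b$ vanishing on $\Gamma_h$. Since
$$
(y^h+s\,\phi\circ y^h)^J=y^h+s\,\phi^J\circ y^h,
$$
we have $\ell(\phi^J)=\ell(\phi)$. For the same reason, the variation generated by $\phi+\phi^J$ is symmetric, so minimality gives $\ell(\phi+\phi^J)=0$. Hence $\ell(\phi)=0$, and $y^h$ is a stationary point.

From $\F^h(y^h)\leq\F^h(\id)=0$ and Lemma~\ref{lem:rot} we get
\begin{equation}\label{work}
\E^h(y^h)\leq\int_Sf^h\,\overline w^h_3\,dx'=h^\beta\int_Sgv^h\,dx'\leq Ch^{\beta/2}\,\E^h(y^h)^{1/2}.
\end{equation}
Therefore $\E^h(y^h)\leq Ch^\beta$.

\medskip
\textit{Step 2. Every limit point is flat on $\Delta$.}
Let $L:=[0,2]\times\{0\}$. Every $x\in\Delta\setminus L$ is an interior point of a segment $[a,b]\subset\overline\Delta$ with $a\in\Gamma$ and $b\in L$.

Let $\beta=2$ and let $y$ be a limit point. Then $y(x_1,-x_2)=Jy(x_1,x_2)$, so $y$ maps $L$ into $\R e_1$. Thus the trace of $\partial_1y$ on $L$ takes only the values $\pm e_1$, while on $\Gamma$ it equals $e_1$. This trace is of class $H^{1/2}$ on the connected arc $L\cup(\Gamma\cap\{x_2>0\})$, and an $H^{1/2}$ function with at most two values is constant. Hence $y(x)=(x,0)$ on $L$, as well as on $\Gamma$. Since $y$ is $1$-Lipschitz on $\overline\Delta$ and fixes the endpoints of $[a,b]$, it fixes the whole segment. So $y(x)=(x,0)$ on $\Delta$.

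Let $2<\beta<4$ and let $(u,v)$ be a limit point. By \eqref{constraint} and Korn's inequality, $u\in W^{1,r}$ for all $r<\infty$, so $u$ and $v$ are continuous on $\overline S$. By symmetry $u_2=v=0$ on $L$. For a.e.\ small $x_2$, \eqref{constraint} gives
$$
u_1(x_1,x_2)=-\frac12\int_0^{x_1}(\partial_1v(\xi,x_2))^2\,d\xi .
$$
The trace of $\partial_1v\in H^1$ on $L$ is zero, so letting $x_2\to0$ we find $u_1=0$ on $L$.

Integrating \eqref{constraint} along a segment and using Jensen's inequality, we obtain
$$
2\big(u(x)-u(\tilde x)\big)\cdot(x-\tilde x)+\big(v(x)-v(\tilde x)\big)^2\leq0 .
$$
This holds for a.e.\ $x,\tilde x\in\overline\Delta$, and then for all of them by continuity. Take $\tilde x=a$ and $\tilde x=b$, where $u$ and $v$ vanish. The vectors $x-a$ and $x-b$ point in opposite directions, so one of the two scalar products is non-negative. Hence $v(x)=0$, that is, $v=0$ on $\Delta$.

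\medskip
\textit{Step 3. The moment of the load about an oblique line.}
For $\sigma\in[\frac13,\frac23]$ consider the lines $x_1-x_2/4=\sigma$. Write them as $x\cdot\nu=r$ with $|\nu|=1$ and $r\in[r_1,r_2]$. By \eqref{domain},
$$
\Gamma\subset\{x\cdot\nu<r_1\},\qquad S\cap\{x\cdot\nu\leq r_2\}\subset\Delta .
$$
The chord $S\cap\{x\cdot\nu=r\}$ runs from $x_2=-\frac87(1-\frac\sigma2)$ to $x_2=\frac89(1-\frac\sigma2)$. So the integral of $g=x_2$ over it is negative.

Let $X:=(y_1,y_2)$ if $\beta=2$, and $X(x):=x$ if $\beta>2$. Define
$$
m(r):=\int_{S\cap\{x\cdot\nu>r\}}g(x)\,\big(X(x)\cdot\nu-r\big)\,dx,\qquad r_1<r<r_2 .
$$
By Step 2, $X(x)=x$ where $x\cdot\nu\leq r_2$. Hence $m(r)$ differs by a constant from $\int_Sg\,(x\cdot\nu-r)^+dx$, and $m''(r)$ is the integral of $g$ over the chord. Thus $m$ is not identically zero, and we can fix $k\in C_c^\infty(r_1,r_2)$ with
\begin{equation}\label{km}
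\int k\,m\,dr\neq0 .
\end{equation}
Put $\vartheta(r):=\int_{-\infty}^rk$ and $\vartheta_\infty:=\int k$.

\medskip
\textit{Step 4. The limit points are not stationary.}
If $2<\beta<4$, define
$$
v_s:=v+s\int_{-\infty}^{x\cdot\nu}\vartheta\,dr,\qquad u_s:=u-s\,\vartheta_\infty\,v\,\nu-\frac{s^2}2\,\nu\int_{-\infty}^{x\cdot\nu}\vartheta^2\,dr .
$$
Since $v=0$ where $x\cdot\nu\leq r_2$, we have $\vartheta(x\cdot\nu)\nabla v=\vartheta_\infty\nabla v$. It follows that $(u_s,v_s)$ satisfies \eqref{constraint}, and it also satisfies the boundary conditions. The difference $\nabla^2v_s-\nabla^2v=sk\,\nu\otimes\nu$ is supported where $\nabla^2v=0$. Moreover $v_s-v=s\int k(r)(x\cdot\nu-r)^+dr$. Therefore
\begin{equation}\label{descent}
\J_\beta(u_s,v_s)=\J_\beta(u,v)-s\int k\,m\,dr+O(s^2).
\end{equation}

If $\beta=2$, consider the cylindrical isometry
\begin{equation}\label{cyl}
\Phi_s(x):=(x,0)+\int_{-\infty}^{x\cdot\nu}\big((\cos s\vartheta-1)\,\nu,\ \sin s\vartheta\big)\,dr .
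\end{equation}
To the right of the support of $k$ it is the restriction of a rigid motion $\Psi_s$ of $\R^3$, and
$$
\partial_s\big|_{s=0}\,\Psi_s(Y)\cdot e_3=\int k(r)\big((Y_1,Y_2)\cdot\nu-r\big)\,dr .
$$
Set $y_s:=\Phi_s$ where $x\cdot\nu\leq r_2$, and $y_s:=\Psi_s\circ y$ elsewhere. By Step 2 the two formulas agree on a strip to the left of $\{x\cdot\nu=r_2\}$. So $y_s$ is a smooth curve of states with $y_0=y$. The second fundamental form changes only on the strip $r_1<x\cdot\nu<r_2$, where it was zero and becomes $O(s)$. The derivative of $\int_Sg\,(y_s)_3$ at $s=0$ is $\int k\,m\,dr$. Hence \eqref{descent} holds for $\J_2(y_s)$ as well.

In both cases \eqref{km} shows that the limit point is not stationary.

\medskip
\textit{Step 5. Proof of (a) and (b).}
If $g=0$ outside $\Delta$, then $\int_Sgv^h\to0$ by Step 2, and \eqref{work} gives $\E^h(y^h)=o(h^\beta)$. By Lemma~\ref{lem:rot} and Korn's inequality the limit is the undeformed plate. This proves (b).

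Let $g=x_2$ on $S$. We compare $y^h$ with a deformation that bends the corner $(2,1)$ up and the corner $(2,-1)$ down. In \eqref{cyl} take now $\nu=(1,1)/\sqrt2$, and let $k\geq0$ be a non-zero smooth function supported in $(\frac5{2\sqrt2},\frac3{\sqrt2})$. Let $Y:=\Phi_{s\lambda}$ on $\{x_2\geq0\}$, and extend it by $Y(x_1,-x_2):=JY(x_1,x_2)$. The map $Y$ differs from $(x,0)$ only where $|x_2|>\frac12$ and $x_1>\frac32$. The deformation
$$
\hat y:=Y+z_3\,\partial_1Y\times\partial_2Y
$$
is smooth and symmetric, and $\dist(\nabla\hat y,SO(3))\leq Csh\lambda=Csh^{\beta/2}$ for small $s>0$. Moreover $gY_3\geq0$ and $\int_SgY_3\geq cs\lambda$. Hence, fixing $s$ small,
$$
\F^h(y^h)\leq\F^h(\hat y)\leq(Cs^2-cs)h^\beta\leq-c'h^\beta .
$$
It follows that $\int_Sgv^h\geq c'$, so $v\neq0$ for every limit point. The last inequality in \eqref{work} then gives $\E^h(y^h)\geq ch^\beta$. This proves (a) and completes the proof. \qed

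\begin{thebibliography}{99}

\bibitem{Ball77} J.M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} 63 (1977), 337--403.

\bibitem{Ball} J.M. Ball, Some open problems in elasticity, in \emph{Geometry, Mechanics, and Dynamics}, Springer, New York, 2002, 3--59.

\bibitem{CDM} S. Conti, G. Dolzmann, S. M\"uller, Korn's second inequality and geometric rigidity with mixed growth conditions, \emph{Calc. Var. Partial Differential Equations} 50 (2014), 437--454.

\bibitem{DM} E. Davoli, M.G. Mora, Convergence of equilibria of thin elastic rods under physical growth conditions for the energy density, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 142 (2012), 501--524.

\bibitem{DMS} L. Diening, J. M\'alek, M. Steinhauer, On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications, \emph{ESAIM Control Optim. Calc. Var.} 14 (2008), 211--232.

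\bibitem{FJM02} G. Friesecke, R.D. James, S. M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem{FJM06} G. Friesecke, R.D. James, S. M\"uller, A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence, \emph{Arch. Ration. Mech. Anal.} 180 (2006), 183--236.

\bibitem{Hor1} P. Hornung, A remark on constrained von K\'arm\'an theories, arXiv:1307.0033.

\bibitem{Hor2} P. Hornung, Nonlinear bending theories for non Euclidean plates, arXiv:1411.0702.

\bibitem{John} F. John, Uniqueness of non-linear elastic equilibrium for prescribed boundary displacements and sufficiently small strains, \emph{Comm. Pure Appl. Math.} 25 (1972), 617--634.

\bibitem{Lew} M. Lewicka, A note on convergence of low energy critical points of nonlinear elasticity functionals, for thin shells of arbitrary geometry, \emph{ESAIM Control Optim. Calc. Var.} 17 (2011), 493--505.

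\bibitem{LL} M. Lewicka, H. Li, Convergence of equilibria for incompressible elastic plates in the von K\'arm\'an regime, arXiv:1211.3942.

\bibitem{MM} M.G. Mora, S. M\"uller, Convergence of equilibria of three-dimensional thin elastic beams, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 138 (2008), 873--896.

\bibitem{MMS} M.G. Mora, S. M\"uller, M.G. Schultz, Convergence of equilibria of planar thin elastic beams, \emph{Indiana Univ. Math. J.} 56 (2007), 2413--2438.

\bibitem{MS} M.G. Mora, L. Scardia, Convergence of equilibria of thin elastic plates under physical growth conditions for the energy density, \emph{J. Differential Equations} 252 (2012), 35--55; arXiv:0901.4041.

\bibitem{MP} S. M\"uller, M.R. Pakzad, Convergence of equilibria of thin elastic plates: the von K\'arm\'an case, \emph{Comm. Partial Differential Equations} 33 (2008), 1018--1032.

\bibitem{Pal} R.S. Palais, The principle of symmetric criticality, \emph{Comm. Math. Phys.} 69 (1979), 19--30.

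\end{thebibliography}

\end{document}
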